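\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{mainA}{Theorem~\ref{thm:main}}
\newtheorem*{mainB}{Corollary~\ref{cor:cliques}}
\newtheorem*{mainC}{Corollary~\ref{cor:nf}}
\newtheorem*{mainD}{Theorems~\ref{thm:braid} and~\ref{thm:loop}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[A fixed point proof of commensurability invariance]{A fixed point proof of commensurability invariance for abelian splittings of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

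\subjclass[2020]{Primary 20F65; Secondary 20E08, 20F36}
\keywords{Right-angled Artin group, abstract commensurability, action on a tree, braid group, loop braid group}

\begin{abstract}
Zaremsky showed that if a non-abelian right-angled Artin group $A_\Gamma$ is commensurable to a group that splits non-trivially over $\Z^n$, then $\Gamma$ has a separating clique with at most $n$ vertices. The existing proofs use the Bieri--Neumann--Strebel invariant or coarse separation. We give a short proof that uses only basic facts about groups acting on trees. The same argument recovers Zaremsky's theorems on braid groups and loop braid groups.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

Two groups are \emph{commensurable} if a finite index subgroup of one is isomorphic to a finite index subgroup of the other. A group \emph{splits non-trivially over} $C$ if it is an HNN-extension $A*_C$, or an amalgam $A*_CB$ with $C\ne A,B$. Such a splitting need not extend from a finite index subgroup to the whole group, so splittings do not automatically give commensurability invariants.

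The \emph{right-angled Artin group}, or \emph{RAAG}, $A_\Gamma$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Its abelian splittings can be read from the graph. Clay \cite{Cla14} treated splittings over $\Z$, and Groves and Hull \cite{GH17} showed that a non-abelian $A_\Gamma$ splits non-trivially over an abelian subgroup exactly when $\Gamma$ has a separating clique. Hull \cite{Hul21} extended their argument to arbitrary edge groups. These results concern $A_\Gamma$ itself. The passage to commensurable groups is due to Zaremsky \cite{Zar19}, and our purpose is to give a simpler proof of his results:

\begin{mainA}
Suppose the finite simplicial graph $\Gamma$ is not a clique and is not separated by any clique with at most $n$ vertices. Then no group commensurable to $A_\Gamma$ splits non-trivially over $\Z^k$ with $k\le n$.
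\end{mainA}

\begin{mainB}
Let $A_\Gamma$ and $A_\Delta$ be commensurable. If $\Delta$ has a separating clique with at most $n$ vertices, then so does $\Gamma$.
\end{mainB}

As in \cite{Zar19}, a group is called \emph{NF} if none of its subgroups is non-abelian free.

\begin{mainC}
If $\Gamma$ is not a clique and is not separated by any clique, then no group commensurable to $A_\Gamma$ splits non-trivially over an NF subgroup.
\end{mainC}

We know of two earlier proofs of Theorem~\ref{thm:main}. Zaremsky's uses the Bieri--Neumann--Strebel (BNS) invariant. It combines the computation of this invariant for RAAGs \cite{MV95} with its behavior under passage to finite index subgroups and in graphs of groups \cite{CL16}. Bensaid, Genevois and Tessera \cite{BGT26b} deduce the theorem from a sharper one, which determines the exact ranks of the coarsely separating abelian subgroups of $A_\Gamma$. Their proof rests on their coarse separation theorem for RAAGs \cite{BGT26a}, together with a decomposition of $A_\Gamma$ as a tree of spaces. In a related direction, \cite{BGT26a} and Blot and Salo \cite{BS26} show that having an abelian splitting, of unspecified rank, is a quasi-isometry invariant of RAAGs. We use none of these results, and we do not recover the stronger conclusions of the last three papers.

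Our proof works directly with an action of a finite index subgroup $H\le A_\Gamma$ on a tree with abelian edge stabilizers of rank at most $n$. Choose $N$ so that $H$ contains all $N$th powers. For each $g\in A_\Gamma$, the elements $gv^Ng^{-1}$, with $v$ a vertex of $\Gamma$, turn out to fix a common point. This alone is not enough, since these elements usually generate a subgroup of infinite index. However, the families belonging to $g$ and to $gv$ agree on the link of $v$, and a link is too large to fix an edge. So the point does not depend on $g$, and hence $H$ fixes it.

The argument for a single $g$ (Steps~1 and~2 of Proposition~\ref{prop:powers}) is that of Groves and Hull, and the rank count in Lemma~\ref{lem:clique} follows Zaremsky's refinement of it. We include both in full. What we add is the comparison of different $g$ in Step~3, which replaces the BNS-invariant. Passing a fixed point between subgroups with a large intersection is a familiar device in Bass--Serre theory, and the way our families overlap is the pattern underlying the extension graph of Kim and Koberda \cite{KK13}.

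The tree argument only needs a generating set with enough commuting pairs. It therefore also gives the following results of \cite{Zar19}, without the BNS computations of \cite{KMM15,OK00} used there.

\begin{mainD}
No group commensurable to the braid group $B_n$ with $n\ge4$, or to the loop braid group $LB_n$ with $n\ge3$, splits non-trivially over an NF subgroup.
\end{mainD}

Section~\ref{sec:trees} contains the tree argument and Section~\ref{sec:raags} two observations about RAAGs. Theorem~\ref{thm:main} and its corollaries are deduced in Section~\ref{sec:results}. Section~\ref{sec:braid}, which is not needed for the main theorem, treats braid groups and loop braid groups.

\section{Groups acting on trees}\label{sec:trees}

In this section we recall the facts about trees that we need, and use them to find powers of generators in edge stabilizers.

\subsection{Fixed points and axes}

All trees are simplicial and all actions are without edge inversions.

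\begin{cit}\cite[Sections I.4--I.6]{Ser03}\label{cit:trees}\leavevmode
\begin{enumerate}
\item An element $a$ acting on a tree is either \emph{elliptic}, meaning that its fixed set $\Fix(a)$ is a non-empty subtree, or \emph{hyperbolic}, meaning that it acts as a non-trivial translation on a unique invariant line, its \emph{axis}. Non-zero powers of hyperbolic elements are hyperbolic.
\item A group that splits non-trivially over $C$ acts on a tree so that every edge stabilizer is conjugate to $C$ and some element is hyperbolic.
\item (Helly property) Finitely many pairwise intersecting subtrees have a common vertex.
\end{enumerate}
\end{cit}

Suppose $a$ and $b$ commute. If $a$ is hyperbolic, then $b$ preserves the axis of $a$. It acts there by a (possibly trivial) translation, because a reflection does not commute with a non-trivial translation. If $a$ and $b$ are both elliptic, then $b$ preserves $\Fix(a)$, so it fixes the vertex of $\Fix(a)$ nearest to any given vertex of $\Fix(b)$. Thus $\Fix(a)\cap\Fix(b)\ne\emptyset$.

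\subsection{Powers of generators}

Throughout, $\Gamma$ is a non-empty finite simplicial graph with vertex set $V$. The \emph{link} $\lk v$ of $v\in V$ is the set of vertices adjacent to $v$. A possibly empty set $S\subseteq V$ is \emph{separating} if the subgraph induced on $V\setminus S$ has at least two components.

\begin{proposition}[Powers in edge groups]\label{prop:powers}
Let $G$ be a group generated by the vertices of $\Gamma$, in which adjacent vertices commute. Suppose $G$ is commensurable to a group that splits non-trivially over $C$. Then there are an integer $m\ge1$ and a subgroup $K\le G$, isomorphic to a subgroup of $C$, such that at least one of the following holds:
\begin{itemize}
\item[(a)] for some separating set $S\subseteq V$, we have $w^m\in K$ for all $w\in S$;
\item[(b)] for some $v\in V$, we have $w^m\in K\langle v\rangle$ for all $w\in\lk v$.
\end{itemize}
\end{proposition}

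\begin{proof}
By Citation~\ref{cit:trees}, some finite index subgroup $H\le G$ acts on a tree $T$ so that every edge stabilizer $H_e$ embeds in $C$ and some element of $H$ is hyperbolic. Put $N=[G:H]!$, so that $x^N\in H$ for all $x\in G$. For $g\in G$ and $v\in V$, write
\[
v_g=gv^Ng^{-1}\in H.
\]
Suppose that (a) and (b) fail for every $m$ and every subgroup of the form $K=g^{-1}H_eg$. We will show that $H$ fixes a vertex of $T$, which is a contradiction.

\smallskip
\emph{Step 1: Every $v_g$ is elliptic.} Otherwise $v_g$ translates its axis by some $t\ge1$. For $w\in\lk v$, the element $w_g$ commutes with $v_g$, so it translates this axis by some $t_w\in\Z$. Hence
\[
w_g^{\,t}\,v_g^{-t_w}=g\,w^{Nt}v^{-Nt_w}g^{-1}
\]
fixes the axis pointwise. Any edge $e$ of the axis now gives (b), with $m=Nt$.

\smallskip
\emph{Step 2: For each $g$, the set $X_g$ of vertices of $T$ fixed by all the $v_g$, $v\in V$, is non-empty.} Otherwise, by the Helly property, $\Fix(u_g)$ and $\Fix(v_g)$ are disjoint for some $u,v\in V$. Let $e$ be an edge of the shortest path between them, and put $S=\{w\in V\mid w_g\in H_e\}$. For $w\notin S$, the subtree $\Fix(w_g)$ does not contain $e$, so it lies on one side of $e$. Adjacent vertices of $V\setminus S$ give the same side, since their fixed subtrees meet. The vertices $u,v\in V\setminus S$ give opposite sides. So $S$ is separating and (a) holds, with $m=N$.

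\smallskip
\emph{Step 3: $H$ fixes a vertex.} Let $g\in G$ and $v\in V$, and take any $p\in X_g$ and $q\in X_{gv}$. For $w\in\lk v$ we have $w_{gv}=w_g$, so $w_g$ fixes both $p$ and $q$, and hence the path between them. An edge $e$ of this path would give (b), with $m=N$. So $p=q$, which shows that $X_g$ and $X_{gv}$ consist of the same single vertex. Since $V$ generates $G$, it follows that $X_g=X_1$ for all $g\in G$. For $h\in H$ we have $v_h=hv_1h^{-1}$ for all $v\in V$, and therefore
\[
hX_1=X_h=X_1.
\]
Thus $H$ fixes the single vertex of $X_1$.
\end{proof}

\section{Right-angled Artin groups}\label{sec:raags}

A \emph{clique} is a possibly empty set of pairwise adjacent vertices, and we say $\Gamma$ is a clique if $V$ is one. For $S\subseteq V$, let $A_S$ be the RAAG of the subgraph induced on $S$, and let $\rho_S\colon A_\Gamma\to A_S$ be the homomorphism that fixes the vertices in $S$ and kills the others.

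\begin{lemma}\label{lem:clique}
Let $K\le A_\Gamma$ be isomorphic to a subgroup of $\Z^n$, let $S\subseteq V$, and let $m\ge1$. If $w^m\in\rho_S(K)$ for all $w\in S$, then $S$ is a clique with at most $n$ vertices.
\end{lemma}

\begin{proof}
The group $\rho_S(K)$ is abelian and is generated by at most $n$ elements. If $u,w\in S$ were distinct and non-adjacent, then $u^m$ and $w^m$ would not commute, as one sees by mapping to the free group $A_{\{u,w\}}$. So $S$ is a clique. Now $\rho_S(K)$ has finite index in $A_S\cong\Z^{|S|}$, so $|S|\le n$.
\end{proof}

\begin{lemma}\label{lem:link}
If $\lk v$ is a clique and $\Gamma$ is not, then $\lk v$ is separating.
\end{lemma}

\begin{proof}
The set $\{v\}\cup\lk v$ is a clique, so some vertex lies outside it, and $\lk v$ separates that vertex from $v$.
\end{proof}

\section{Commensurability results for RAAGs}\label{sec:results}

The main theorem now follows at once.

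\begin{theorem}\label{thm:main}
Suppose the finite simplicial graph $\Gamma$ is not a clique and is not separated by any clique with at most $n$ vertices. Then no group commensurable to $A_\Gamma$ splits non-trivially over $\Z^k$ with $k\le n$.
\end{theorem}

\begin{proof}
Suppose one does, and apply Proposition~\ref{prop:powers} with $G=A_\Gamma$ and $C=\Z^k$. In case (b) put $S=\lk v$, and note that $\rho_S(v)=1$. In both cases $w^m\in\rho_S(K)$ for all $w\in S$, so $S$ is a clique with at most $n$ vertices by Lemma~\ref{lem:clique}. It is separating by assumption in case (a), and by Lemma~\ref{lem:link} in case (b). This contradicts the hypothesis on $\Gamma$.
\end{proof}

\begin{corollary}\label{cor:cliques}
Let $A_\Gamma$ and $A_\Delta$ be commensurable. If $\Delta$ has a separating clique with at most $n$ vertices, then so does $\Gamma$.
\end{corollary}

\begin{proof}
Let $S$ be such a clique. Partition the other vertices of $\Delta$ into non-empty sets $P$ and $Q$ with no edges between them. Then $A_\Delta=A_{P\cup S}*_{A_S}A_{Q\cup S}$ is a non-trivial splitting over $\Z^{|S|}$. Also $A_\Delta$ contains the free group $F_2$, so it is not virtually abelian, and hence $\Gamma$ is not a clique. Now apply Theorem~\ref{thm:main}.
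\end{proof}

We handle NF edge groups by a criterion that will also serve in the next section.

\begin{definition}[Free pair]
Elements $u,w$ of a group form a \emph{free pair} if $\langle u^m,w^m\rangle$ contains a copy of $F_2$ for every $m\ge1$.
\end{definition}

\begin{lemma}\label{lem:nf}
Let $G$ be generated by the vertices of $\Gamma$, with adjacent vertices commuting. If every separating set and every link contains a free pair, then no group commensurable to $G$ splits non-trivially over an NF subgroup.
\end{lemma}

\begin{proof}
Given such a splitting over a group $C$, take $K$ and $m$ from Proposition~\ref{prop:powers}. Put $z=1$ in case (a) and $z=v$ in case (b). There is a free pair $u,w$, both commuting with $z$, such that $u^mz^i,w^mz^j\in K$ for some $i,j\in\Z$. Powers of $z$ cancel from commutators, so $\langle u^mz^i,w^mz^j\rangle$ and $\langle u^m,w^m\rangle$ have the same commutator subgroup. This subgroup contains a copy of the non-abelian free group $[F_2,F_2]$. So $K$ is not NF, and neither is $C$.
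\end{proof}

\begin{corollary}\label{cor:nf}
If $\Gamma$ is not a clique and is not separated by any clique, then no group commensurable to $A_\Gamma$ splits non-trivially over an NF subgroup.
\end{corollary}

\begin{proof}
No separating set is a clique, and by Lemma~\ref{lem:link} no link is a clique. Distinct non-adjacent vertices freely generate a free group, so they form a free pair. Hence Lemma~\ref{lem:nf} applies.
\end{proof}

\section{Commensurability results for (loop) braid groups}\label{sec:braid}

For each of these groups it suffices to find a graph to which Lemma~\ref{lem:nf} applies.

\subsection{Braid groups}

Let $s_1,\dots,s_{n-1}$ be the standard generators of $B_n$. We use three classical facts (see \cite{KT08} for background). The full twist is central in a braid group. Deleting strands defines homomorphisms between the pure braid groups $PB_n$. The elements $s_1^2,s_2^2$ freely generate a free subgroup of $PB_3$.

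\begin{theorem}\label{thm:braid}
For $n\ge4$, no group commensurable to $B_n$ splits non-trivially over an NF subgroup.
\end{theorem}

\begin{proof}
Put $v_i=s_i$ for $1\le i\le n-1$. Let $v_0$ be the full twist on strands $2,\dots,n$, and let $v_n$ be the full twist on strands $1,\dots,n-1$. Arrange $v_0,\dots,v_n$ in a cycle, and join two of them in $\Gamma$ when they are \emph{not} consecutive in the cycle. These elements generate $B_n$, and adjacent ones commute.

Consecutive elements form a free pair. Indeed, their squares are positive powers of the full twists on two intervals of strands that overlap without being nested. Keep one strand in both intervals, one in the first only, and one in the second only. The resulting map $PB_n\to PB_3$ sends the two squares to positive powers of $s_1^2$ and $s_2^2$, in some order.

Every link consists of $n-2\ge2$ consecutive elements. If $S$ is separating, then $V\setminus S$ is a disjoint union of non-empty sets $P$ and $Q$, with each element of $P$ consecutive to each element of $Q$. In a cycle of length $n+1\ge5$, this forces $P\cup Q$ to consist of two or three consecutive elements. So $S$ also contains a consecutive pair, and Lemma~\ref{lem:nf} applies.
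\end{proof}

\subsection{Loop braid groups}

Let $F_n$ be free on $x_1,\dots,x_n$. The group $LB_n$ consists of the automorphisms of $F_n$ that send each $x_i$ to a conjugate of some $x_j^{\pm1}$. Those sending each $x_i$ to a conjugate of itself form a finite index subgroup $PLB_n$. By \cite{McC86}, $PLB_n$ is generated by the automorphisms $\alpha_{i,j}$, $i\ne j$, which send $x_i$ to $x_j^{-1}x_ix_j$ and fix the other basis elements.

\begin{theorem}\label{thm:loop}
For $n\ge3$, no group commensurable to $LB_n$ splits non-trivially over an NF subgroup.
\end{theorem}

\begin{proof}
It suffices to treat $PLB_n$. Let $c_k\in PLB_n$ be conjugation by $x_k$. Let $\Gamma$ be the bipartite graph on the $\alpha_{i,j}$ and the $c_k$ in which $\alpha_{i,j}$ is joined to $c_k$ when $k\ne i$. Adjacent vertices commute, since $\alpha_{i,j}$ then fixes $x_k$.

Distinct $c_k,c_l$ form a free pair, because $F_n$ has trivial center. Distinct $\alpha_{i,j},\alpha_{i,l}$ also form a free pair, because a non-trivial reduced word in them conjugates $x_i$ by a non-trivial element of $\langle x_j,x_l\rangle$. As $n\ge3$, every link contains a pair of one of these two kinds.

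Suppose $S\subseteq V$ contains no such pair. Then $S$ contains at most one $c_k$, so every $\alpha_{i,j}$ is adjacent to some $c_k\notin S$. Any two $c_k,c_l$ have a common neighbor outside $S$: choose $i\ne k,l$, and note that at most one of the $n-1$ elements $\alpha_{i,j}$ lies in $S$. So $S$ is not separating, and Lemma~\ref{lem:nf} applies.
\end{proof}

\end{document}
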